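\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb, fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{obs}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ovl}{\overline}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{Dynamical Degrees of All Skew Pentagram Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weinreich proved that equal-length pentagram maps have dynamical degree $1$ and that infinitely many truly skew pentagram maps have dynamical degree $4$. We give a short proof of a stronger statement, with no computer calculation. The $m$-th iterate of an equal-length map has degree at most $3m^2+1$, by Cramer's rule. The $m$-th iterate of every truly skew map has degree exactly $4^m$, by the group law on a plane cubic. The second assertion proves Weinreich's conjecture that the dynamical degree is always $4$ in the truly skew case.
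\end{abstract}
\maketitle

\section{Introduction} \label{sect_intro}

\begin{defn}[\cite{KS,W}] \label{def_skew}
Let $\PP^2$ be the complex projective plane, and call a sequence $v=(v_i)_{i\in\Z}$ of points of $\PP^2$ a \emph{polygon}. Four distinct integers $a,b,c,d$ determine a \emph{skew pentagram map}
\[
T=T_{a,b,c,d}\colon(\PP^2)^\Z\dashrightarrow(\PP^2)^\Z,\qquad
T(v)_i=\ovl{v_{i+a}v_{i+b}}\cap\ovl{v_{i+c}v_{i+d}}.
\]
It is defined at $v$ if, for every $i$, the two diagonals in this formula exist and are distinct. The map is \emph{equal-length} if $\abs{b-a}=\abs{d-c}$, and \emph{truly skew} if not.
\end{defn}

The basic example is Schwartz's pentagram map $T_{0,2,1,3}$ \cite{Sch}, which is completely integrable \cite{OST,Sol}. Khesin-Soloviev found numerically that heights grow slowly under equal-length maps and exponentially under truly skew ones \cite{KS}. Weinreich turned this observation into a question about degrees, adapting the algebraic entropy of \cite{BV} to infinite polygons.

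\begin{defn}[\cite{W}] \label{def_dd}
The vertex $T^m(v)_0$ is a rational function of finitely many vertices of $v$. Write it as a triple of multihomogeneous polynomials with no common factor. Their total degree is denoted $\deg T^m$, and the \emph{dynamical degree} of $T$ is
\[
\lambda_1(T)=\lim_{m\to\infty}(\deg T^m)^{1/m}.
\]
\end{defn}

The main theorem of \cite{W} states that $\lambda_1(T)=1$ for all equal-length maps and that $\lambda_1(T)=4$ for infinitely many truly skew maps \cite[Theorem 1.3]{W}. Weinreich conjectured that no truly skew map is an exception \cite[Conjecture 1.5]{W}. The following result contains both the theorem and the conjecture.

\begin{thm}\label{thm_main}
Let $T=T_{a,b,c,d}$ be a skew pentagram map over $\C$. Then all iterates of $T$ exist, and the following hold for every $m\geq1$.
\begin{enumerate}
\item If $T$ is equal-length, then $1\leq\deg T^m\leq 3m^2+1$. Hence $\lambda_1(T)=1$.
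\item If $T$ is truly skew, then $\deg T^m=4^m$. Hence $\lambda_1(T)=4$.
\end{enumerate}
\end{thm}

In \cite{W}, the equal-length case is reduced to the Schwarzian octahedron recurrence, whose polynomial degree growth comes from the dimer formulas of Affolter-de Tili\`ere-Melotti \cite{ATM1,ATM2}. The truly skew examples are those with $(a,b,c,d)\equiv(0,2,1,4)\pmod 8$. They are treated by restricting to a surface of symmetric octagons, constructing an algebraically stable model with computer assistance, and applying comparison theorems for dynamical degrees.

Our proof uses none of these results. For (1), we recover $T^m(v)_0$ from the solution of $m^2-1$ linear equations in $m^2$ unknowns, and check the rank of the system at a single polygon inscribed in a parabola. For (2), we inscribe polygons in a smooth cubic so that each pair of defining diagonals meets on the cubic. Translating along the cubic gives a compact curve of polygons at which every iterate is defined. A nonconstant common factor in the formula for $T^m$ would have to vanish somewhere on this curve, so there is none. The other results of \cite{W}, on closed polygons and invariant fibrations, are not reproved here.

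Several of the ideas have earlier sources. The identity in Lemma \ref{lem_refactor} is Izosimov's refactorization relation \cite{Izo}. Equal-length maps are instances of Doliwa's Laplace transformation of quadrilateral nets \cite{Dol}, and our linear system is modeled on the description of an iterated Laplace transform as an intersection of subspaces; see \cite{BF} and \cite[Section 5]{AF}. The strategy of bounding degrees from below on an invariant family is that of \cite{W}, and the link between cancellation and indeterminacy is standard \cite{FS}. The closest precedent for our family is due to K\"uhne-Roulleau \cite{KR}. They showed that intersecting suitable chords of a coset of a finite cyclic subgroup of a cubic induces multiplication by $-2$, and related this operation to the pentagram map on pentagons and hexagons. We replace their cosets, which are arithmetic progressions, by solutions of a linear recurrence depending on $a,b,c,d$. This is what allows us to reach every truly skew map.

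\subsection*{Outline}
Section \ref{sect_prelim} writes the iterates in coordinates. Sections \ref{sect_equal} and \ref{sect_truly}, which are independent of each other, prove parts (1) and (2) of Theorem \ref{thm_main}.

\section{Preliminaries} \label{sect_prelim}

For a sequence $W=(W_i)_{i\in\Z}$ of $3$-vectors over a field, put
\[
F(W)_i=(W_{i+a}\times W_{i+b})\times(W_{i+c}\times W_{i+d}).
\]
Cross products compute joins of points and intersections of lines. So if $W$ is a lift of a polygon $v$ to nonzero vectors of $\C^3$, and $T$ is defined at $v$, then $F(W)$ is a lift of $T(v)$ to nonzero vectors. Writing $[\,\cdot,\cdot,\cdot\,]$ for the determinant, we have the usual expansions
\begin{equation}\label{eq_expand}
(u\times v)\times(w\times x)=[u,w,x]\,v-[v,w,x]\,u=[u,v,x]\,w-[u,v,w]\,x.
\end{equation}
In particular, for every $3\times3$ matrix $N$,
\begin{equation}\label{eq_equivariance}
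F(NW)=(\det N)\,NF(W).
\end{equation}

Let $V_i=(X_i,Y_i,Z_i)$, $i\in\Z$, be vectors of indeterminates. Let $R$ be the polynomial ring they generate over $\C$, and $K$ its fraction field. Set $V^{(m)}=F^m(V)$. The components of $V^{(m)}_i$ are multihomogeneous of a common multidegree, with total degree $4^m$.

We will see in each case that $V^{(m)}_0\neq0$ for all $m$. Then the iterates of $T$ exist, and $V^{(m)}_0$ is a formula for $T^m(v)_0$. Factor it as $V^{(m)}_0=g_mG_m$, where the components of $G_m\in R^3$ have no common factor. Being a factor of a nonzero multihomogeneous polynomial, $g_m$ is multihomogeneous, and
\begin{equation}\label{eq_degree}
\deg T^m=\deg G_m=4^m-\deg g_m.
\end{equation}
By \eqref{eq_equivariance}, the map $v\mapsto T^m(v)_0$ commutes with projective transformations. It is therefore nonconstant, so $\deg T^m\geq1$.

\begin{obs}\label{obs_bound}
If $V_0^{(m)}$ is a nonzero $K$-multiple of a nonzero triple $H$ of forms of degree $D$, then $\deg T^m\leq D$. Indeed, unique factorization in $R$ gives $H=hG_m$ with $h\in R$.
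\end{obs}

\section{Equal-length maps} \label{sect_equal}

Exchanging $c$ with $d$ does not change $T$, and adding a constant to all four parameters only renames the variables in $V_0^{(m)}$. So in this section we may take
\[
(a,b,c,d)=(0,\,p,\,q,\,p+q),\qquad\text{where } p,\ q,\ p+q,\ p-q\neq0.
\]

\subsection{Difference operators}
To a sequence $W$ of $3$-vectors, attach the $\Z\times\Z$ matrices $A=A(W)$ and $B=B(W)$ that act on sequences $f$ by
\begin{align*}
(Af)_i&=[W_i,W_{i+q},W_{i+p+q}]\,f_{i+p}-[W_{i+p},W_{i+q},W_{i+p+q}]\,f_i,\\
(Bf)_i&=[W_i,W_{i+p},W_{i+p+q}]\,f_{i+q}-[W_i,W_{i+p},W_{i+q}]\,f_{i+p+q}.
\end{align*}
By \eqref{eq_expand}, we have $F(W)=AW=BW$. Put $A_k=A(V^{(k)})$ and $B_k=B(V^{(k)})$, so that
\begin{equation}\label{eq_step}
V^{(k+1)}=A_kV^{(k)}=B_kV^{(k)}.
\end{equation}

One example will settle all questions of genericity.

\begin{example}\label{ex_parabola}
Let $\Pi_i=(1,i,i^2)$, so that $[\Pi_r,\Pi_s,\Pi_t]=(s-r)(t-r)(t-s)$. In terms of the shift $(\Sigma f)_i=f_{i+1}$, we find $A(\Pi)=\alpha(\Sigma^p)$ and $B(\Pi)=\Sigma^q\beta(\Sigma^p)$, where
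\[
\alpha(t)=pq\big((p-q)+(p+q)t\big),\qquad \beta(t)=pq\big((p+q)+(p-q)t\big).
\]
Both polynomials have degree $1$. They are coprime because $(p+q)^2\neq(p-q)^2$.
\end{example}

\begin{lemma}\label{lem_refactor}
For every $k\geq0$, any three terms of $V^{(k)}$ with distinct indices are linearly independent over $K$, and
\[
A_{k+1}B_k=B_{k+1}A_k.
\]
\end{lemma}

\begin{proof}
There is a unipotent matrix $U$ with $\Pi_{i+p}=U\Pi_i$ for all $i$. Thus $F(\Pi)=\alpha(U)\Pi$, and $\alpha(U)$ is invertible because $\alpha(1)=2p^2q\neq0$. By \eqref{eq_equivariance} and induction, $F^k(\Pi)$ is the image of $\Pi$ under an invertible $3\times3$ matrix. So for distinct $r,s,t$, the polynomial $[V^{(k)}_r,V^{(k)}_s,V^{(k)}_t]$ is nonzero at $V=\Pi$. This proves the first claim.

By \eqref{eq_step}, both $A_{k+1}B_k$ and $B_{k+1}A_k$ send $V^{(k)}$ to $V^{(k+2)}$. Row $i$ of either product is supported on the three indices $i+q$, $i+q+p$, $i+q+2p$. By the first claim, the two rows are equal.
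\end{proof}

\subsection{Degree growth}

\begin{proof}[Proof of Theorem \ref{thm_main} (1)]
Lemma \ref{lem_refactor} shows that $V_0^{(m)}\neq0$ for all $m$. The bound for $m=1$ follows from \eqref{eq_degree}, so fix $m\geq2$. Consider the linear system
\begin{equation}\label{eq_system}
y_jB_0=y_{j+1}A_0\qquad(0\leq j\leq m-2)
\end{equation}
in row vectors $y_0,\ldots,y_{m-1}$, where $y_j$ is supported on $\{jq+rp:0\leq r\leq m-1\}$. There are $m^2$ unknowns. Both sides of the $j$-th equation are supported on $\{(j+1)q+rp:0\leq r\leq m\}$, so there are $(m-1)(m+1)=m^2-1$ scalar equations. Each coefficient is zero or a cubic form in $V$.

\emph{The iterate gives a solution.} By Lemma \ref{lem_refactor}, a product $C_{m-1}C_{m-2}\cdots C_\ell$ with each $C_k\in\{A_k,B_k\}$ depends only on $\ell$ and on the number of factors of type $B$. For $0\leq j\leq m-1$, let $x_j$ be row $0$ of the product $C_{m-1}\cdots C_1$ with $j$ factors of type $B$. It has the support prescribed for $y_j$. For $j\leq m-2$, both $x_jB_0$ and $x_{j+1}A_0$ are row $0$ of the product $C_{m-1}\cdots C_0$ with $j+1$ factors of type $B$. So $x=(x_j)$ solves \eqref{eq_system}. Moreover, \eqref{eq_step} gives
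\begin{equation}\label{eq_value}
V^{(m)}_0=x_0V^{(1)}.
\end{equation}

\emph{The system has rank $m^2-1$.} Rank cannot increase under specialization, so it suffices to check this at $V=\Pi$. Encode $y_j$ by the polynomial $\eta_j(t)$, of degree at most $m-1$, whose coefficient of $t^r$ is the entry of $y_j$ at $jq+rp$. By Example \ref{ex_parabola}, the system becomes
\[
\eta_j\,\beta=\eta_{j+1}\,\alpha\qquad(0\leq j\leq m-2).
\]
Hence $\eta_0\beta^{m-1}=\eta_{m-1}\alpha^{m-1}$. Since $\alpha$ and $\beta$ are coprime and $\deg\eta_0\leq m-1$, the polynomial $\eta_0$ is a constant multiple of $\alpha^{m-1}$. It determines the other $\eta_j$, so the solution space has dimension at most $1$, as required.

By Cramer's rule, the solutions of \eqref{eq_system} over $K$ are therefore the multiples of the vector $\xi=(\xi_0,\ldots,\xi_{m-1})$ of signed maximal minors. These minors are forms of degree $3(m^2-1)$. By \eqref{eq_value}, the nonzero vector $V_0^{(m)}$ is a $K$-multiple of $\xi_0V^{(1)}$, which is a triple of forms of degree $3(m^2-1)+4=3m^2+1$. Observation \ref{obs_bound} completes the proof.
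\end{proof}

\section{Truly skew maps} \label{sect_truly}

\subsection{Ruling out common factors}

\begin{lemma}\label{lem_curve}
Let $C$ be a compact Riemann surface, and let $\gamma_i\colon C\to\PP^2$, $i\in\Z$, be nonconstant holomorphic maps. Suppose that for every $z\in C$, the map $T$ can be applied any number of times to the polygon $\gamma(z)=(\gamma_i(z))_{i\in\Z}$. Then $V^{(m)}_0\neq0$ and $\deg T^m=4^m$ for all $m$.
\end{lemma}

\begin{proof}
By hypothesis, $V_0^{(m)}$ is nonzero at every lift of every $\gamma(z)$. The same is then true of its factor $g_m$. Let $e_i\geq 0$ be the degree of $g_m$ in $V_i$; only finitely many $e_i$ are nonzero. Then $g_m$ pulls back to a nowhere vanishing holomorphic section of the line bundle $\bigotimes_i\gamma_i^*\mathcal O(e_i)$ on $C$. This bundle must have degree $0$. Each $\gamma_i^*\mathcal O(1)$ has positive degree, so every $e_i$ is $0$. Now apply \eqref{eq_degree}.
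\end{proof}

\subsection{A linear recurrence}
The next lemma is the only place where we use that the diagonals have different lengths.

\begin{lemma}\label{lem_sequence}
If $\abs{b-a}\neq\abs{d-c}$, then there are pairwise distinct complex numbers $u_i$, $i\in\Z$, and constants $\mu,\nu\in\C$ with $\mu\neq0$, such that for all $i$,
\begin{equation}\label{eq_recurrence}
u_{i+a}+u_{i+b}=u_{i+c}+u_{i+d}=\mu u_i+\nu.
\end{equation}
\end{lemma}

\begin{proof}
If $a+b=c+d$, take $u_i=i$, $\mu=2$, $\nu=a+b$.

Suppose that $a+b\neq c+d$. We claim that $P(t)=t^a+t^b-t^c-t^d$ has a root $\zeta\in\C^*$ with $\abs{\zeta}\neq1$. If not, then since $P$ is real, its multiset of roots in $\C^*$ is invariant under $\zeta\mapsto\bar\zeta=\zeta^{-1}$. Hence $P(t)=\varepsilon t^nP(1/t)$ for some $n\in\Z$ and $\varepsilon\in\C^*$, and comparing coefficients shows that $\varepsilon=\pm1$. If $\varepsilon=1$, the reflection $r\mapsto n-r$ preserves each of $\{a,b\}$ and $\{c,d\}$, so $a+b=n=c+d$. If $\varepsilon=-1$, it exchanges these pairs, so $\abs{b-a}=\abs{d-c}$. Both are excluded, which proves the claim.

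Now take $u_i=\zeta^i$, $\mu=\zeta^a+\zeta^b$, $\nu=0$. Distinct powers of $\zeta$ have distinct absolute values, so the $u_i$ are distinct and $\mu\neq0$.
\end{proof}

\subsection{The dynamical degree}
Fix a lattice $\Lambda\subset\C$, and let $\phi=[\wp:\wp':1]\colon\C/\Lambda\to\PP^2$ be the Weierstrass map. We use two classical facts \cite[Sections III.2 and VI.3]{Sil}. First, $\phi$ is a holomorphic embedding onto a smooth cubic, so no line contains four distinct points of its image. Second, if $x\neq y$ in $\C/\Lambda$, then the line through $\phi(x)$ and $\phi(y)$ contains $\phi(-x-y)$.

\begin{proof}[Proof of Theorem \ref{thm_main} (2)]
Take $u_i,\mu,\nu$ as in Lemma \ref{lem_sequence}. For $z\in\C/\Lambda$ and $w\in\C$, define a polygon $v(z,w)$ by
\[
v(z,w)_i=\phi(z+wu_i).
\]
Call $w$ \emph{good} if $\mu^kw(u_i-u_j)\notin\Lambda$ for all $k\geq0$ and all $i\neq j$. All but countably many $w$ are good, and if $w$ is good then so is $-\mu w$.

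Let $w$ be good and let $z$ be arbitrary. The vertices of $v=v(z,w)$ are distinct points of the cubic. So the diagonals $\ovl{v_{i+a}v_{i+b}}$ and $\ovl{v_{i+c}v_{i+d}}$ exist and are distinct. By \eqref{eq_recurrence}, both contain the point $\phi(-2z-w(\mu u_i+\nu))$. Thus $T$ is defined at $v(z,w)$, and
\[
T\big(v(z,w)\big)=v(-2z-\nu w,\,-\mu w).
\]
Since $-\mu w$ is good again, $T$ can be applied any number of times. Fix one good $w$, and apply Lemma \ref{lem_curve} with $C=\C/\Lambda$ and $\gamma_i(z)=\phi(z+wu_i)$.
\end{proof}

\begin{remark}
The infinite family asked for in \cite[Theorem 1.3]{W} already comes from the first line of the proof of Lemma \ref{lem_sequence}: take $T_{0,b,1,b-1}$ with $b\geq3$. For the map $T_{0,2,1,4}$ studied in \cite{W}, we have $P(t)=(1-t)(1+t^2+t^3)$, and $\zeta$ can be taken to be the root in the interval $(-2,-1)$. For the equal-length map $T_{0,p,q,p+q}$, we have $P(t)=(1+t^p)(1-t^q)$, all of whose roots lie on the unit circle.
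\end{remark}

\end{document}
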